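\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\hq}{\hat q}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Normal spin diffusion in the classical Heisenberg chain with weak conservative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether spin diffusion in the classical Heisenberg chain is normal has so far been judged from simulations and effective theories. We prove that it is normal once the precession is interrupted, at an arbitrarily small rate, by local random moves that exactly conserve the energy, the total spin and the spin lengths. At every nonzero temperature the generalized diffusion coefficient is bounded away from zero and infinity, uniformly in wave number, frequency and system size. The time-averaged autocorrelation function is therefore of order $t^{-1/2}$, with no logarithmic factor, and a ring of $N$ spins relaxes in a time of order $N^2$. Alternating couplings and anisotropy are included. Random couplings are treated at infinite temperature, with moves of longer range. The noiseless chain remains open.
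\end{abstract}
\maketitle

The thermodynamics of the classical Heisenberg chain has long been known exactly \cite{fisher,joyce}, but its relaxation at long times has not. Since the total spin is conserved, one expects it to spread by diffusion. In one dimension this makes the local spin spectrum diverge at low frequency, an effect that NMR experiments on chain compounds can probe \cite{hone}. Whether the equations of motion really produce this behavior has been disputed for almost four decades. We begin by recalling what normal diffusion predicts and what has been found so far.

Take an even number $N$ of unit vectors $\vec S_n$ on a ring, with energy
\begin{equation}
\cH=\sum_n e_n,\qquad
e_n=-K_n\left(S_n^xS_{n+1}^x+S_n^yS_{n+1}^y+\Delta S_n^zS_{n+1}^z\right),\qquad K_n=\pm1 .
\end{equation}
The Heisenberg model is the case $\Delta=1$. We say that the couplings have \emph{period two} if they are uniform or alternating. The spins precess according to
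\begin{equation}
\frac{d\vec S_n}{dt}=\vec S_n\times\vec B_n,\qquad \vec B_n=-\frac{\partial\cH}{\partial\vec S_n}.
\label{eom}
\end{equation}
This conserves $\cH$ and the $z$ component of $\vec M=\sum_n\vec S_n$, and all of $\vec M$ if $\Delta=1$. Averages $\langle\cdot\rangle$ refer to the Gibbs measure $\mu$, whose density with respect to the uniform measure is $Z^{-1}e^{-\beta\cH+hM^z}$. We write $(f,g)=\langle\bar fg\rangle$ and $\|f\|^2=(f,f)$.

For $q\in(2\pi/N)\mathbb Z\cap(-\pi,\pi]$, let
\[
\psi_q=N^{-1/2}\sum_n e^{iqn}\big(S_n^z-\langle S_n^z\rangle\big),\qquad
\chi_q=\|\psi_q\|^2,\qquad \hq=2|\sin(q/2)|.
\]
The structure factor is $A(q,t)=\langle\overline{\psi_q(0)}\psi_q(t)\rangle$. For $q\ne0$ and $\zeta=\lambda+i\omega$ with $\lambda>0$, its Laplace transform defines a generalized diffusion coefficient $D$ \cite{mori}:
\begin{equation}
\hat A(q,\zeta)=\int_0^\infty e^{-\zeta t}A(q,t)\,dt=\frac{\chi_q}{\zeta+\hq^2D(q,\zeta)} .
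\label{defD}
\end{equation}
The site-averaged autocorrelation function (ACF) is $A_s(t)=N^{-1}\sum_qA(q,t)$. We also use its cumulative averages
\begin{equation}
C_s(t)=\frac1t\int_0^tA_s(\tau)\,d\tau,\qquad
\bar C_s(t)=\frac2{t^2}\int_0^t\tau\,C_s(\tau)\,d\tau .
\end{equation}
In the diffusion phenomenology $D$ is a constant. The ACF then decays as $t^{-\alpha}$ with $\alpha=1/2$, and a ring relaxes in a time $N^z$ with $z=2$. Anomalous transport would make $D$ diverge or vanish at small $q$ and $\zeta$.

M\"uller \cite{muller} reported $\alpha\approx0.61$, while Gerling and Landau \cite{landau} saw the exponent drift downward with time. Later simulations suggested an anomaly for random couplings \cite{other} and gave $z\approx1.67$ \cite{nonlinear}. Bagchi \cite{bagchi} reached $t=10^6$ with a scheme that conserves the spin approximately. He found $C_s\sim t^{-1/2}$ for uniform, alternating, random and anisotropic couplings, and $z=2.02\pm0.04$. De Nardis \textit{et al.} \cite{denardis} then argued that the diffusion constant diverges as $(\ln t)^{4/3}$. Glorioso \textit{et al.} \cite{glorioso} disputed this, using effective field theory and simulations. At low temperature the ferromagnet appears superdiffusive over very long times \cite{mcroberts,moessner}. The same question arose for spin-$1/2$ chains with isotropic noise that does not conserve energy. There a logarithmic divergence was proposed \cite{stability}, and perturbative and numerical work later favored a finite constant \cite{claeys,singh}.

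Rigorous results of this kind are known for other models. They include lower bounds on spin diffusion in certain open quantum chains \cite{ampel} and, closest to this work, Green--Kubo bounds and fluctuation theorems for oscillator chains with conservative noise \cite{bbo,bo,os}. In the oscillator chains the noise can act on the momenta, which do not enter the interaction. A Heisenberg chain has no such variable, since all its energy sits on the bonds. We know of no proof of normal diffusion for it, with or without noise, when both energy and spin are conserved.

In this work we give such a proof for Eq.~(\ref{eom}) perturbed by an arbitrarily weak noise that respects both conservation laws. We bound $D(q,\zeta)$ from both sides and deduce $\alpha=1/2$ and $z=2$. For the perturbed dynamics this establishes the exponents measured in Ref.~\cite{bagchi}, extends them to all nonzero temperatures, and excludes the logarithmic corrections that a simulation cannot exclude. The main step shows that the noise controls every local function that is odd under spatial reflection. Both the currents and the density gradients are such functions. We first describe the dynamics and prove this estimate, and then derive the results.

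\paragraph{Conservative noisy dynamics:}
A \emph{block} is a set of $\ell$ consecutive sites. Each block $Q$ carries an independent Poisson clock of rate $\nu$, where $0<\nu\le1$. When it rings, the spins in $Q$ are redrawn from the uniform measure, conditioned on the spins outside $Q$ and on the current values of $\cH$ and $\vec M$. Between rings the spins follow Eq.~(\ref{eom}). The length $\ell$ is fixed. Any $\ell\ge m+4$ will do, with $m$ as in Lemma 1 below; for $|\Delta|\le1$ one can take $\ell=60$.

Let $\Pi_Q$ be the corresponding conditional expectation. The Gibbs weight depends only on the conditioned variables, so $\Pi_Q$ is an orthogonal projection in $L^2(\mu)$. The process preserves $\mu$ and has generator
\[
\cL=\cA-\nu\sum_Q(1-\Pi_Q),
\]
where $\cA$ is the skew-adjoint generator of Eq.~(\ref{eom}). Thus $\hat A(q,\zeta)=(\psi_q,(\zeta-\cL)^{-1}\psi_q)$, and for $f$ in the domain of $\cA$,
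\begin{equation}
\re(f,-\cL f)=\nu\,\cE(f),\qquad \cE(f)=\sum_Q\|(1-\Pi_Q)f\|^2 .
\label{dir}
\end{equation}
Unless stated otherwise, the positive constants $c,c_0,C$ depend only on $\beta,h,\Delta,\ell$. The values of $c$ and $C$ may change from line to line.

We want to bound $(g,f)$ by $\cE(f)^{1/2}$ when $g$ is a current or a gradient. This is the usual $H_{-1}$ condition \cite{kv}. The difficulty is that the neighbors of a block stay fixed during a move, and they break the symmetries that would make $g$ average to zero. We get around this by reversing a whole segment of the chain, while a small window of spins absorbs the energy mismatch. The window plays the role of Creutz's demon \cite{creutz}. The idea of carrying it along the chain comes from the mobile clusters of kinetically constrained lattice gases \cite{bt,shapira}.

For an interval $W$, let $\Phi_W\in\mathbb R^4$ consist of the total spin in $W$ and the energy of all bonds touching $W$. Put $b=\max(1,|\Delta|)$, so that $|e_n|\le b$, and put $\kappa=1+8b$.

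\medskip\noindent\textbf{Lemma 1.}
\emph{There are an even integer $m$ and $\delta>0$, depending only on $\Delta$, with the following property. Let $W$ be a window of $m$ consecutive sites, with any signs $K_n$ and any values of its two neighboring spins. If the spins in $W$ are uniform, then $\Phi_W$ has a density $p_W$, and $p_W\ge\delta$ almost everywhere on the ball $|\Phi|\le\kappa$. For $b=1$ one can take $m=56$.}

\medskip\noindent\emph{Proof.}
Choose even integers $r\ge\kappa+5$ and $m'\ge\kappa+b(r+8)+5$, and let $m=6+r+m'$. For $b=1$ take $r=14$ and $m'=36$. We show that every target $(\vec M_0,E_0)$ in the ball is attained at a regular point of $\Phi_W$.

Let the first six spins be $\hat x,\hat x,\hat x,\hat y,\hat y,\hat y$. Choose the next $r$ spins to have sum $\vec M_0-3\hat x-3\hat y$, which is possible because this vector has length at most $r$. The last $m'$ spins will have sum zero. Apart from the $m'-1$ bonds within this last group, only $r+8$ bonds touch $W$.

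Give the last group values $\pm\hat x$ so that each of its internal bonds has energy $-1$. Then flip all its spins beyond some cut. Moving the cut by one site changes the sum by $\pm2\hat x$, and the two extreme cuts give opposite even multiples of $\hat x$. Some cut therefore gives sum zero, with internal energy at most $-(m'-3)$. In the same way we find a configuration with sum zero and internal energy at least $m'-3$. These two configurations are permutations of each other. Turning antiparallel pairs through the angle $\pi$ joins them by a continuous path with sum zero. Since $m'-3-b(r+8)\ge\kappa$, the energy of the bonds touching $W$ equals $E_0$ somewhere on the path.

Suppose that a covector $(\vec a,a_0)$ annihilates the differential of $\Phi_W$ at this point. Then $\vec a-a_0\vec B_n$ is parallel to $\vec S_n$ for every $n\in W$. The second site gives $\vec a\parallel\hat x$ and the fifth gives $\vec a\parallel\hat y$, so $\vec a=0$. The third site then gives $a_0=0$. Hence the point is regular.

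Since $\Phi_W$ is real analytic and has a regular point, its critical set is null, and $p_W$ exists. By the implicit function theorem, $p_W$ is bounded below near the target, uniformly for neighboring spins close to the given ones. The targets and neighboring spins range over a compact set, and there are finitely many sign patterns. This gives $\delta$. \hfill$\square$

\medskip
Now let $I$ be an interval of even length $L$, let $W$ be the window immediately to its right, and put $\Lambda=I\cup W$. Write $\sigma$ for the spins in $I$, $R\sigma$ for the same spins in reverse order, and $\xi$ for the spins outside $\Lambda$. Let $e_-$ be the energy of the bond entering $I$ from the left, and define
\begin{equation}
\phi=\Phi_W+(\vec0,e_-),\qquad
w=\frac{\delta\,\mathbf 1\{|\phi|\le1\}}{p_W(\Phi_W)} .
\label{w}
\end{equation}
By Lemma 1, $0\le w\le1$. The mean of $w$ over uniform spins in $W$ is $\delta$ times the volume of the unit ball. The conditional Gibbs density in $W$ is bounded below, so
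\begin{equation}
\langle\, w\mid\text{spins outside }W\,\rangle\ge\epsilon
\label{eps}
\end{equation}
for a constant $\epsilon\in(0,1)$. The triple $(\xi,\sigma,\phi)$ determines $\cH$ and $\vec M$. Its distribution under the measure $w\mu$ is
\begin{equation}
d\mathfrak m=\delta Z^{-1}e^{-\beta\cH+hM^z}\,\mathbf 1\{|\phi|\le1\}\,d\xi\,d\sigma\,d\phi .
\label{m}
\end{equation}

\medskip\noindent\textbf{Lemma 2.}
\emph{Let the couplings have period two, and let $g$ be a bounded function of $\sigma$ with $g(R\sigma)=-g(\sigma)$. Then for every $f\in L^2(\mu)$,}
\begin{equation}
|(gw,f)|\le L^2\,\|g\|\max_{Q\cap\Lambda\ne\emptyset}\|(1-\Pi_Q)f\| .
\end{equation}

\medskip\noindent\emph{Proof.}
Cut $\sigma$ into $L/2$ dimers of two adjacent spins, and regard the window as a movable object. Starting from the arrangement $\sigma W$, perform $L/2$ rounds of the following kind.
\begin{itemize}
\item[(i)] Reverse the untreated dimer just to the left of the window.
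\item[(ii)] Move it leftward, together with the window, past the other untreated dimers, one dimer at a time.
\item[(iii)] Leave it there, and move the window back to the right end, one dimer at a time.
\end{itemize}
This gives arrangements $\tau=0,\dots,T$, with $T\le L^2$, ending in $(R\sigma)W$. Each step rearranges at most $m+4$ consecutive sites, so it takes place within one block $Q_\tau$.

In every arrangement the spins of $\sigma$ form at most four runs: the treated dimers, the moving dimer, and the untreated dimers on either side of the window. Dimers are displaced by even distances and the couplings have period two. Hence every bond within a run keeps its original energy. At most three bonds of $\sigma$ are broken. At most four other bonds touch $\Lambda$ without touching the window or lying within a run. So there is a number $\theta_\tau(\xi,\sigma)$, with $|\theta_\tau|\le7b$, such that arrangement $\tau$ has the values of $\cH$ and $\vec M$ prescribed by $(\xi,\sigma,\phi)$ exactly when
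\begin{equation}
\Phi_W=\phi+(\vec0,\theta_\tau).
\label{target}
\end{equation}

Let $P_\tau(\,\cdot\mid\xi,\sigma,\phi)$ be the law of arrangement $\tau$ when the window spins are uniform, conditioned on Eq.~(\ref{target}). Permuting spins preserves $d\sigma$, and the shift in Eq.~(\ref{target}) preserves $d\phi$. Therefore
\[
\mu=\int Z^{-1}e^{-\beta\cH+hM^z}\,p_W\big(\phi+(\vec0,\theta_\tau)\big)\,P_\tau\;d\xi\,d\sigma\,d\phi .
\]
Comparing with Eq.~(\ref{m}) and using Lemma 1 gives
\begin{equation}
\int P_\tau\,d\mathfrak m\le\mu\quad\text{for all }\tau,\qquad \int P_0\,d\mathfrak m=w\mu .
\label{dom}
\end{equation}

Put $f_\tau=P_\tau f$. Configurations drawn from $P_\tau$ and $P_{\tau+1}$ agree outside $Q_\tau$ and have the same $\cH$ and $\vec M$. Thus $\Pi_{Q_\tau}f$ takes the same value on both, and
\[
f_\tau-f_{\tau+1}=(P_\tau-P_{\tau+1})(1-\Pi_{Q_\tau})f .
\]
By Jensen's inequality and Eq.~(\ref{dom}), this has norm at most $2\|(1-\Pi_{Q_\tau})f\|$ in $L^2(\mathfrak m)$.

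Reversal preserves the total spin and the internal energy of $\sigma$. So $\mathfrak m$ is invariant under $\sigma\mapsto R\sigma$, and $f_T(\xi,\sigma,\phi)=f_0(\xi,R\sigma,\phi)$. Since $g$ is odd,
\[
(gw,f)=\int\bar gf_0\,d\mathfrak m=\frac12\sum_{\tau<T}\int\bar g\,(f_\tau-f_{\tau+1})\,d\mathfrak m .
\]
The Cauchy--Schwarz inequality and $\int|g|^2d\mathfrak m\le\|g\|^2$ finish the proof. \hfill$\square$

\medskip
The weight $w$ can be removed by iteration. Let $R_n$ be the reflection of the ring about the bond $(n,n+1)$. It permutes the spins without rotating them. For couplings of period two it preserves $\mu$ and the family of blocks.

\medskip\noindent\textbf{Lemma 3.}
\emph{Let the couplings have period two. For each $n$, let $g_n$ be a complex function of $\vec S_{n-1},\dots,\vec S_{n+2}$ with $|g_n|\le1$ and $g_n\circ R_n=-g_n$. Then for every $f\in L^2(\mu)$,}
\begin{equation}
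\Big|\Big(N^{-1/2}\sum_ng_n,\,f\Big)\Big|\le C\left[\cE(f)^{1/2}+e^{-c_0N}\|f\|\right].
\label{key}
\end{equation}

\medskip\noindent\emph{Proof.}
Fix $n$, and let $I_k$ be the interval of $4+2k(m+1)$ sites centered on the bond $(n,n+1)$. Let $k_*$ be the largest $k$ for which $I_k$ fits in the ring. For $k<k_*$, take the weight (\ref{w}) for $I_k$ and let $w_k$ be the mean of this weight and its mirror image. Then $w_k$ is even under $R_n$ and depends only on the spins in $I_{k+1}$.

Define $g^{(0)}=g_n$ and $g^{(k+1)}=g^{(k)}(1-w_k)$. By induction, $g^{(k)}$ is odd and depends only on the spins in $I_k$. Equation~(\ref{eps}) and its mirror image give $\|g^{(k+1)}\|^2\le(1-\epsilon)\|g^{(k)}\|^2$. We have the exact decomposition
\begin{equation}
g_n=\sum_{k<k_*}g^{(k)}w_k+g^{(k_*)} .
\label{tele}
\end{equation}
Applying Lemma 2 and its mirror image to each term of the sum,
\[
|(g_n,f)|\le C\sum_{k<k_*}(k+1)^2(1-\epsilon)^{k/2}\sum_{Q\cap I_{k+1}\neq\emptyset}\|(1-\Pi_Q)f\|+(1-\epsilon)^{k_*/2}\|f\| .
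\]
Now sum over $n$. A given block meets $I_{k+1}$ for at most $C(k+1)$ values of $n$. Also $\sum_Q\|(1-\Pi_Q)f\|\le N^{1/2}\cE(f)^{1/2}$, and $k_*$ grows linearly in $N$. This proves Eq.~(\ref{key}). \hfill$\square$

\paragraph{Results:}
We start with the uniform chain. The statement allows period two and any $\Delta$, so that it also serves for the later cases.

\medskip\noindent\textbf{Theorem 1.}
\emph{Let the couplings have period two, and fix real $\beta,h,\Delta$ and $\ell\ge m+4$. There are $c,c_0,N_0>0$ such that}
\begin{equation}
\re D(q,\zeta)\ge c\nu\qquad\text{and}\qquad\re\frac1{D(q,\zeta)}\ge c\nu
\label{main}
\end{equation}
\emph{for all $0<\nu\le1$, $N\ge N_0$, $q\ne0$ and $\re\zeta\ge e^{-2c_0N}$. In particular $c\nu\le|D|\le1/(c\nu)$. The same holds for $0<|q|\le\pi/2$ if $S_n^z$ is replaced by the energy density $(e_{n-1}+e_n)/2$.}

\medskip\noindent\emph{Proof.}
Write $\psi=\psi_q$ and $\chi=\chi_q$. Static correlations decay exponentially, because the transfer kernel is continuous and strictly positive. Hence $\chi\le C$. Given the spins on odd sites, those on even sites are independent, with densities bounded below. Hence $\chi\ge c$.

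The gradient $S_n^z-S_{n+1}^z$ is odd under $R_n$, and
\[
(1-e^{-iq})\psi=N^{-1/2}\sum_ne^{iqn}(S_n^z-S_{n+1}^z).
\]
The current $J_n=-K_n(\vec S_n\times\vec S_{n+1})^z$ is also odd. It satisfies $\cA S_n^z=J_{n-1}-J_n$, so that
\[
\cA\psi=(e^{iq}-1)N^{-1/2}\sum_ne^{iqn}J_n .
\]
The noise conserves the total spin. Subtracting a multiple of $M^z$ from $\psi$ therefore shows that $\|(1-\Pi_Q)\psi\|\le C\hq N^{-1/2}$, and so $\cE(\psi)\le C\hq^2$. Together with Lemma 3, these facts give
\begin{align}
\hq\,|(\psi,f)|&\le C\left[\cE(f)^{1/2}+e^{-c_0N}\|f\|\right],\label{grad}\\
|(\cL^*\psi,f)|&\le C\hq\left[\cE(f)^{1/2}+e^{-c_0N}\|f\|\right].\label{curr}
\end{align}

By Eq.~(\ref{dir}), $\re\hat A(q,\zeta)>0$, so $D$ is well defined. Let
\[
u=(\zeta+\hq^2D)(\zeta-\cL)^{-1}\psi .
\]
Then $(\psi,u)=\chi$, which means that $u=\psi+u_\perp$ with $u_\perp$ orthogonal to $\psi$. Pairing the equation $(\zeta-\cL)u=(\zeta+\hq^2D)\psi$ with $u$ and with $\psi$ gives, respectively,
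\begin{equation}
\chi\hq^2\re D=\lambda\|u_\perp\|^2+\nu\cE(u),\qquad
\chi\hq^2D=-(\cL^*\psi,u).
\label{ids}
\end{equation}
Put $\Theta=(\chi\hq^2\re D/\nu)^{1/2}$. Since $\lambda/\nu\ge e^{-2c_0N}$, the first identity implies
\[
\cE(u)^{1/2}+e^{-c_0N}\|u\|\le2\Theta+Ce^{-c_0N}.
\]
Taking $f=u$ in Eqs.~(\ref{grad}) and (\ref{curr}), we obtain
\begin{equation}
\chi\hq\le C(\Theta+e^{-c_0N}),\qquad
\chi\hq\,|D|\le C(\Theta+e^{-c_0N}).
\label{two}
\end{equation}
As $\hq\ge4/N$, the first inequality gives $\Theta\ge c\hq\ge e^{-c_0N}$ for large $N$. Hence $\re D\ge c\nu$. The second then gives $|D|^2\le C\Theta^2/\hq^2\le C\re D/\nu$, which is the other half of Eq.~(\ref{main}).

For the energy, split $\vec B_n=\vec B_n^-+\vec B_n^+$ into the fields of the left and right neighbors, and let $\gamma_n=\vec S_n\cdot(\vec B_n^+\times\vec B_n^-)$. Then $\cA e_n=\gamma_n-\gamma_{n+1}$. The density $(e_{n-1}+e_n)/2$ thus has current $(\gamma_n+\gamma_{n+1})/2$ and gradient $(e_{n-1}-e_{n+1})/2$. Both are odd under $R_n$, and the noise conserves $\cH$. Conditioning on the odd sites gives $\chi\ge c\cos^2(q/2)$. The proof above therefore applies when $|q|\le\pi/2$. \hfill$\square$

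\medskip
We next pass to the infinite chain at fixed $\nu$. The ACFs of the rings are uniformly bounded and Lipschitz, so they have limit points as $N\to\infty$. Let $A_s$ be any such limit. It is positive definite, so $A_s(t)=\int e^{i\omega t}\rho(d\omega)$ for a finite even measure $\rho$. We write $X\asymp Y$ when $X/Y$ lies between two positive constants, which may now depend on $\nu$.

\medskip\noindent\textbf{Corollary.}
\emph{Under the hypotheses of Theorem 1, the measure $\rho$ has a density, and $\rho(\omega)\asymp|\omega|^{-1/2}$ for almost every $|\omega|\le1$. For all $t\ge1$,}
\begin{equation}
|C_s(t)|\le\mathrm{const}\cdot t^{-1/2},\qquad \bar C_s(t)\asymp t^{-1/2}.
\label{tail}
\end{equation}

\medskip\noindent\emph{Proof.}
Let $X=\zeta+\hq^2D$. Theorem 1 gives $|X|\ge\re X\ge c\nu\hq^2$ and $|\zeta|\le|X|+\hq^2/(c\nu)$. Hence $|X|\asymp|\zeta|+\hq^2$, and
\begin{equation}
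\re\hat A(q,\zeta)\asymp\frac{\lambda+\hq^2}{(|\zeta|+\hq^2)^2}.
\label{lor}
\end{equation}
For $\lambda\ll\hq^2$ this is comparable to the diffusive Lorentzian $\hq^2/(\omega^2+\hq^4)$.

Average Eq.~(\ref{lor}) over $q$ and let $N\to\infty$. The mode $q=0$ contributes $\chi_0/(N\zeta)$, which vanishes in the limit. We find that $\re\hat A_s(\zeta)$ is at most a constant times $|\zeta|^{-1/2}$ for all $\zeta$, and is comparable to it for $|\zeta|\le2$. Now $\re\hat A_s/\pi$ is the Poisson integral of $\rho$, and $|\omega|^{-1/2}$ is locally integrable. Letting $\lambda\downarrow0$ shows that $\rho$ has a density. This density obeys the upper bound for all $\omega$ and the lower bound for $|\omega|\le1$. Equation~(\ref{tail}) follows from
\begin{equation}
C_s(t)=\int\frac{\sin\omega t}{\omega t}\,\rho(d\omega),\qquad
\bar C_s(t)=\int\left(\frac{\sin(\omega t/2)}{\omega t/2}\right)^2\rho(d\omega),
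\label{fejer}
\end{equation}
after rescaling $\omega$ by $t$. \hfill$\square$

\medskip
In particular, an asymptotic law $A_s(t)\sim t^{-\alpha}(\ln t)^p$ is possible only with $\alpha=1/2$ and $p=0$. This holds for the ferromagnet and the antiferromagnet at every nonzero temperature.

We turn to the other coupling schemes. The alternating chain $K_n=(-1)^n$ is symmetric about every bond and is covered by Theorem 1. Random signs destroy this symmetry. For them we allow blocks of every length $2\le|Q|\le N-2$, and give $Q$ the rate $\nu e^{-\sqrt{|Q|}}$. Accordingly, $\cE(f)$ now denotes $\sum_Qe^{-\sqrt{|Q|}}\|(1-\Pi_Q)f\|^2$.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $\Delta=1$ and $\beta=h=0$, and use the rates just described. For every choice of the signs $K_n$, every infinite-chain limit satisfies $\hat A_s(\lambda)\asymp\lambda^{-1/2}$ for $0<\lambda\le1$ and $\bar C_s(t)\asymp t^{-1/2}$ for $t\ge1$. The constants depend only on $\nu$.}

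\medskip\noindent\emph{Proof.}
In this proof $c$ and $C$ may depend on $\nu$, and $N$ is large compared with $1/\lambda$.

\emph{Lower bound.} We replace spatial reflection by the $O(3)$ symmetry of the spins. Let $\vec g(\sigma)$ be a pseudovector, meaning that $\vec g(O\sigma)=\det(O)\,O\vec g(\sigma)$ for $O\in O(3)$. Fix the total spin of $\sigma$, and consider the orthogonal maps that leave this vector unchanged. Acting on $\sigma$, they preserve $\mathfrak m$ and the values of $\cH$ and $\vec M$. The average of $\det(O)O$ over this group is zero, since the rotations and the reflections cancel. Hence $\Pi_\Lambda(\vec gw)=0$, and for each component $g$,
\[
|(gw,f)|\le\|g\|\,\|(1-\Pi_\Lambda)f\| .
\]

The current $-K_n\vec S_n\times\vec S_{n+1}$ is a pseudovector, and $w$ is invariant when $O(3)$ acts on all the spins. We can therefore repeat the construction (\ref{tele}), using right windows only, and every $\vec g^{(k)}$ is a pseudovector. The factor $(1-\epsilon)^{k/2}$ dominates the inverse rate of the block $I_k\cup W$. So Eq.~(\ref{key}) holds for $g_n=e^{iqn}J_n$. We still have $\cE(\psi)\le C\hq^2$, because $\sum_rr^4e^{-\sqrt r}<\infty$.

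Thus Eq.~(\ref{curr}) and the second inequality in Eq.~(\ref{two}) remain true. With $\chi=1/3$ and $e^{-c_0N}\le\hq$, they give $|D|\le C(|D|^{1/2}+1)$, so $|D|\le C$. Since $\re D\ge0$ by Eq.~(\ref{ids}),
\[
\re\hat A(q,\lambda)\ge\frac{\lambda}{3(\lambda+C\hq^2)^2}.
\]
Averaging over $q$ gives $\hat A_s(\lambda)\ge c\lambda^{-1/2}$.

\emph{Upper bound.} Fix a site, labeled $0$, and an integer $L\ge1$. Place windows $W_1,\dots,W_{2L}$ to its right, with one free site between site $0$ and $W_1$ and between successive windows. Given the spins outside the windows, the variables $\Phi_j=\Phi_{W_j}$ are independent, with densities $p_j$. For $v\in\mathbb R^4$ with $|v|\le8$, define
\[
w_j(v)=\frac{\delta\,\mathbf 1\{|\Phi_j-v|\le1\}}{p_j(\Phi_j)},\qquad
w_j=w_j(0),\qquad
\pi_{jk}=\prod_{j\le r<k}(1-w_r).
\]
By Lemma 1, each $w_j(v)$ lies in $[0,1]$. Its conditional mean is a constant $\epsilon$, independent of $v$. In particular $\|\pi_{jk}\|^2\le(1-\epsilon)^{k-j}$.

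For a unit vector $\vec s$, let $v=v(\vec s)$ be the change of $(\vec M,\cH)$ when $\vec S_0$ is replaced by $\vec s$. It satisfies $|v|<5$ and does not depend on the window spins. With $d\vec s$ the normalized measure on the sphere, put $Y_0=S_0^z$ and
\[
Y_j=\int d\vec s\;s^z\sum_{k=j}^{2L}\pi_{jk}\,[w_k(v)-w_k],\qquad j\ge1 .
\]
Using $\int s^zd\vec s=0$ and $\sum_{k=j}^{2L}\pi_{jk}w_k+\pi_{j,2L+1}=1$, we find
\begin{equation}
Y_j-Y_{j+1}=\sum_{k=j+1}^{2L}\pi_{j+1,k}X_{jk}+\pi_{j+1,2L+1}X_j',
\label{Y}
\end{equation}
where $|X_j'|\le1$ and
\[
X_{0k}=S_0^zw_k-\int d\vec s\;s^zw_k(v),\qquad
X_{jk}=\int d\vec s\;s^z\,[w_j(v)w_k-w_jw_k(v)]\quad(j\ge1).
\]

Set $W_0=\{0\}$. Each $X_{jk}$ has mean zero given $\cH$, $\vec M$ and the spins outside $W_j\cup W_k$. Indeed, when we integrate against a function of these variables, the factors $1/p$ cancel the densities. For $j\ge1$, the shift $(\Phi_j,\Phi_k)\mapsto(\Phi_j-v,\Phi_k+v)$ then carries the first term into the second. For $j=0$, we exchange $\vec S_0$ with $\vec s$ and shift $\Phi_k$ by $-v$. Both substitutions preserve $\cH$ and $\vec M$.

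The factor $\pi_{j+1,k}$ does not involve $W_j$ or $W_k$. So $\pi_{j+1,k}X_{jk}$ is annihilated by $\Pi_Q$, where $Q$ is the smallest interval containing both. Let $\bar Y=L^{-1}\sum_{j=1}^LY_j$. Then
\[
S_0^z-\bar Y=\sum_{j=0}^{L-1}(1-j/L)(Y_j-Y_{j+1}).
\]
Inserting Eq.~(\ref{Y}) and applying the Cauchy--Schwarz inequality to the sum over $(j,k)$,
\[
|(S_0^z-\bar Y,f)|\le CL^{1/2}\cE(f)^{1/2}+CL(1-\epsilon)^{L/2}\|f\| .
\]

To bound $\bar Y$, group its terms by $k$. For fixed $\vec s$, the groups $\big(\sum_{j\le\min(k,L)}\pi_{jk}\big)[w_k(v)-w_k]$ are martingale differences in $k$, each of norm at most $C$. Hence $\|\bar Y\|\le CL^{-1/2}$, and
\begin{equation}
|(S_0^z,f)|\le C\left[L^{1/2}\cE(f)^{1/2}+L^{-1/2}\|f\|\right].
\end{equation}
Take $f=(\lambda-\cL)^{-1}S_0^z$ and $L=\lceil\lambda^{-1/2}\rceil$. Since $(S_0^z,f)=\lambda\|f\|^2+\nu\cE(f)$, we get $(S_0^z,f)\le C\lambda^{-1/4}(S_0^z,f)^{1/2}$. The site was arbitrary, so $\hat A_s(\lambda)\le C\lambda^{-1/2}$.

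\emph{Time dependence.} We have shown that
\[
\lambda\hat A_s(\lambda)=\int\frac{\lambda^2}{\lambda^2+\omega^2}\,\rho(d\omega)\asymp\lambda^{1/2},\qquad0<\lambda\le1.
\]
With $\lambda=1/t$, this and Eq.~(\ref{fejer}) give $\bar C_s(t)\le Ct^{-1/2}$. It also gives $\rho([-\omega,\omega])\le C\omega^{1/2}$ for all $\omega>0$, since $\rho$ is finite. A dyadic sum then shows that the region $|\omega|>\Gamma\lambda$ contributes at most $C\Gamma^{-3/2}\lambda^{1/2}$ to the integral. For a large constant $\Gamma$, it follows that $\rho([-\Gamma\lambda,\Gamma\lambda])\ge c\lambda^{1/2}$. Taking $\lambda=1/(\Gamma t)$ in Eq.~(\ref{fejer}) gives $\bar C_s(t)\ge ct^{-1/2}$. \hfill$\square$

\medskip
Anisotropy requires no further argument when the couplings have period two. The proof of Theorem 1 used only spatial reflection and the conservation of $\cH$ and $M^z$. The longitudinal spin therefore diffuses normally in both easy-plane and easy-axis chains. The isotropic point, with its non-Abelian symmetry, obeys the same bounds.

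Theorem 1 also determines the finite-size behavior for couplings of period two. On a ring, the conserved mode contributes a plateau $\chi_0/N$ to the ACF. We measure the relaxation time by the area above this plateau, in units of its height:
\[
t_s(N)=\frac N{\chi_0}\int_0^\infty e^{-\lambda t}\Big[A_s(t)-\frac{\chi_0}N\Big]dt
=\frac1{\chi_0}\sum_{q\ne0}\re\hat A(q,\lambda).
\]
The cutoff $\lambda$ may be anywhere between $e^{-2c_0N}$ and $N^{-2}$, so the integral can extend to exponentially long times. The second bound in Eq.~(\ref{main}) places $D$ in the disc with diameter $[0,1/(c\nu)]$. Hence $\lambda+\hq^2D$ lies in the disc with diameter $[0,\lambda+\hq^2/(c\nu)]$. Combining this with the first bound,
\[
\frac{\chi_q}{\lambda+\hq^2/(c\nu)}\le\re\hat A(q,\lambda)\le\frac{\chi_q}{\lambda+c\nu\hq^2}.
\]
Summing over $q\neq0$ gives, with constants independent of $\nu$,
\begin{equation}
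c\,\nu N^2\le t_s(N)\le C\,N^2/\nu .
\end{equation}
Thus $z=2$ exactly. Moreover, $\ln t_s/\ln N\to2$ even if $\nu$ tends to zero with the system size, provided it does so more slowly than every power of $N$.

To summarize, we have proved that the classical Heisenberg chain diffuses normally under an arbitrarily weak local noise that conserves energy, total spin and spin lengths. The generalized diffusion coefficient is bounded from both sides at every nonzero temperature, and the exponents are $\alpha=1/2$ and $z=2$, without logarithmic corrections. So any true anomaly of the noiseless chain would have to be destroyed by a perturbation that breaks none of its spin symmetries or known conservation laws. Two questions remain. Our bounds degenerate at $\nu=0$, and we have not proved normal diffusion for the deterministic chain itself. We have also not shown that $D(q,\zeta)$ converges as $q,\zeta\to0$, which would fix the amplitude of the $t^{-1/2}$ tail.

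\end{document}
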